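\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Sharp Performance Guarantees for Chebyshev Greedy Approximation in Wavelet and Greedy Bases of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many iterations the weak Chebyshev greedy algorithm (WCGA), the $L_p$ form of orthogonal matching pursuit, needs in order to match the best $m$-term approximation error. Temlyakov asked in 2003 whether $O(m)$ iterations suffice for the Haar basis. This was known for $1<p\le2$, while for $p>2$ the best bound was $O(m^{2-2/p})$. We prove that $O(m)$ iterations suffice for all $2<p<\infty$, both for the Haar basis and for compactly supported wavelet bases in any dimension. For an arbitrary greedy basis of $L_p$, we prove that $O(m(\log m)^{(p-2)/(p-1)})$ iterations suffice. This order is attained by a basis equivalent to the Haar basis, so both guarantees are sharp. The upper bounds come from controlling the curvature of the error on average over the selected atoms.
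\end{abstract}

\section{Introduction}

Greedy algorithms are a standard way of building sparse approximations. Given a function $f$ and a basis $\{\psi_i\}$, the benchmark is the best $m$-term error
\[
\sigma_m(f)=\inf_{|T|\le m}\ \inf_{(x_i)}\Big\|f-\sum_{i\in T}x_i\psi_i\Big\|.
\]
When the error is measured in $L_p$, the counterpart of orthogonal matching pursuit (OMP) is the weak Chebyshev greedy algorithm (WCGA) \cite{T01}. At each iteration it selects an atom that is strongly correlated with the gradient of the error, and then refits all selected coefficients. A guarantee of the form $\|f_k\|\le C\sigma_m(f)$ for the $k$th residual is called a Lebesgue-type inequality. The question is how large $k$ must be.

In a Hilbert space, $k=O(m)$ suffices even for redundant dictionaries having the restricted isometry property \cite{Z11,LT14}. Temlyakov \cite[Open Problem~7.2]{T03} asked whether $k=O(m)$ suffices for the Haar basis of $L_p$, $1<p<\infty$. He later proved this for $p\le2$, and obtained $k=O(m^{2-2/p})$ for $p>2$ \cite{T14}. Dilworth, Garrig\'os, Hern\'andez, Kutzarova and Temlyakov \cite{DGHKT} established the same bounds for all greedy bases. For $p>2$, they left open whether the exponent $2-2/p$ can be improved, and whether any basis or dictionary of $L_p$ admits a linear bound. Related developments are described in \cite{G22,AAT}.

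In this paper we answer all three questions. For $p>2$, a linear number of iterations suffices for the Haar basis and for compactly supported wavelets. For general greedy bases, the worst-case number is of exact order $m(\log m)^{(p-2)/(p-1)}$. To our knowledge, no exponent below $2-2/p$ was previously available in either setting.

Our argument has parallels with the analysis of OMP by Ben-Haim, Eldar and Elad \cite{BEE}, which builds on \cite{DET}. There, the noise enters only through a single bound on its correlations with all atoms. That bound remains useful at every iteration for two reasons: the unselected coefficients are still present, unchanged, in the residual, and the interactions between atoms are small enough to be absorbed. Analogues of these three ingredients appear in our treatment of the gradient of the $L_p$ error. They show that the algorithm cannot concentrate the residual in new places, and hence cannot repeatedly meet directions of large curvature.

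Section~\ref{se:pre} describes the bases and the algorithm. Section~\ref{se:worst} reviews the known guarantee and identifies where it loses a power of $m$. The new guarantees are stated in Section~\ref{se:avg}, and their tightness is examined in Section~\ref{se:tight}. Proofs are given in the appendices.

All functions are real, and $2<p<\infty$ unless stated otherwise. We write
\[
p'=\frac p{p-1},\qquad \alpha=1-\frac2p,\qquad
\gamma=\frac{p-2}{p-1}=\frac{2\alpha}{1+\alpha},\qquad J(u)=|u|^{p-2}u .
\]
The $L_p$ norm is $\|\cdot\|$, the $L_p$ norm over a set $E$ is $\|\cdot\|_E$, and $\ip fg=\int fg$. Other norms carry a numerical subscript. A cube $Q$ has side $\ell(Q)$ and volume $|Q|$, and $KQ$ is its concentric dilate. The positive constants $c,C$ may change from line to line. They depend only on $p$ and on the parameters $d,K,\beta,t$ introduced below.

\section{Preliminaries}
\label{se:pre}

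\subsection{Characterizing the Basis}

Let $\{\psi_i\}$ be a basis of $L_p(\Omega)$, $\Omega\subseteq\RR^d$, with $\|\psi_i\|=1$ and dual functions $\psi_i^*$. Functions are extended by zero outside $\Omega$.

The basis is \emph{greedy} if keeping the $m$ largest coefficients of any $f$ gives an error within a constant factor of $\sigma_m(f)$. This is equivalent to being unconditional and democratic \cite{KT}. Democracy means that $\|\sum_{i\in S}\psi_i\|$ depends, up to constants, only on $|S|$. The Haar basis of $L_p[0,1]$ is greedy \cite{Tbook}.

We call the basis \emph{localized}, with constant $K\ge1$, if it has two properties. First, multiplying the coefficients by arbitrary numbers in $[0,1]$ is an operator of norm at most $K$. Second, there are dyadic cubes $Q_i$, each occurring at most $K$ times, such that
\begin{equation}\label{eq:loc}
|\psi_i|\le K|Q_i|^{-1/p}\mathbf 1_{KQ_i},\qquad
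|\psi_i^*|\le K|Q_i|^{-1/p'}\mathbf 1_{KQ_i}.
\end{equation}
The Haar basis of $L_p[0,1]$ is localized. So are the usual isotropic bases of $L_p(\RR^d)$ generated by compactly supported, H\"older continuous orthonormal wavelets.

We will also use two conditions that make no reference to the supports of the atoms. For all $f$ and all finite nonempty $S$, they require
\begin{align}
\sum_{i\in S}|\ip f{\psi_i^*}|&\le K|S|^{1/p'}\|f\|,\label{eq:A}\\
\Big\|\sum_{i\in S}\psi_i^2\Big\|_{p/2}&\le K|S|^{2/p}(\log e|S|)^{\beta\alpha},\label{eq:S}
\end{align}
where $\beta\ge0$. Condition \eqref{eq:A} is a case of the $\ell_1$ incoherence property of \cite{T14}. The following facts are standard.

\begin{lemma}\label{le:bases}
For a suitable constant $K$, every localized basis satisfies \eqref{eq:A}, and every greedy basis of $L_p[0,1]$ satisfies \eqref{eq:A} and \eqref{eq:S} with $\beta=0$.
\end{lemma}

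\subsection{Approximation Technique}

Fix a weakness parameter $t\in(0,1]$. The WCGA starts from $f_0=f$ and $\Lambda_0=\emptyset$. Given $f_k\ne0$, define $\tau_k$ by
\[
\tau_k^{p-1}=\sup_i|\ip{J(f_k)}{\psi_i}|,
\]
so that $0<\tau_k\le\|f_k\|$. The algorithm selects any index $i_k$ with $|\ip{J(f_k)}{\psi_{i_k}}|\ge t\tau_k^{p-1}$ and sets $\Lambda_{k+1}=\Lambda_k\cup\{i_k\}$. The new residual $f_{k+1}$ is $f$ minus its best approximation from the span of $\{\psi_i:i\in\Lambda_{k+1}\}$. If a residual vanishes, all later residuals are zero.

The residual is characterized by the relations
\begin{equation}\label{eq:res}
\ip{J(f_k)}{\psi_i}=0\quad(i\in\Lambda_k),\qquad
\ip{f_k}{\psi_i^*}=\ip f{\psi_i^*}\quad(i\notin\Lambda_k).
\end{equation}
In particular, no index is selected twice. Our upper bounds hold for every admissible sequence of selections.

\section{Performance under Worst-Case Curvature}
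\label{se:worst}

The following guarantee is due to \cite{T14} for the Haar basis, and appears in this generality in \cite{DGHKT}.

\begin{theorem}[Temlyakov; Dilworth et al.]\label{th:old}
For a greedy basis of $L_p[0,1]$, $1<p<\infty$, the WCGA satisfies $\|f_k\|\le C\sigma_m(f)$ after $k=O(m^{\max(1,\,2-2/p)})$ iterations.
\end{theorem}

To see the origin of the exponent, define the \emph{curvature} at iteration $k$ as
\[
\kappa_k=\int|f_k|^{p-2}\psi_{i_k}^2 .
\]
An iteration with large curvature may achieve little even when its correlation is large. A \emph{run} at level $\theta>0$ is a set of $L\ge1$ consecutive indices $k_0,\dots,k_0+L-1$ on which $\tau_k>\theta$. Its \emph{budget} is $R=(\|f_{k_0}\|/\theta)^p>1$.

\begin{lemma}\label{le:run}
Every run satisfies
\begin{equation}\label{eq:run}
L^2\le CR\sum_{k=k_0}^{k_0+L-1}\Big(1+\frac{\kappa_k}{\tau_k^{p-2}}\Big).
\end{equation}
\end{lemma}

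\begin{lemma}\label{le:red}
Assume \eqref{eq:A}, and suppose that every run satisfies $L\le R\,\Gamma(R)$, where $\Gamma$ is nondecreasing. Then, for $0<\varepsilon\le1$ and $m\ge1$,
\[
\|f_k\|\le(1+\varepsilon)\sigma_m(f)\quad\text{whenever}\quad
k\ge C\varepsilon^{-p'}m\,\Gamma(C\varepsilon^{-p'}m).
\]
\end{lemma}

Lemmas~\ref{le:bases}--\ref{le:red} are proved in Appendix~\ref{ap:lem}. H\"older's inequality gives $\kappa_k\le\|f_k\|^{p-2}$. Inserting this in \eqref{eq:run} yields $L\le CR^{2-2/p}$, and hence the exponent of Theorem~\ref{th:old}. The H\"older bound can be attained at a single iteration, so an improvement must show that it cannot be attained often.

\section{Performance under Average Curvature}
\label{se:avg}

\subsection{Localized Bases}

For a localized basis, the sum in \eqref{eq:run} turns out to be at most $C(L+R)$. This leads to our main result, which is proved in Appendix~\ref{ap:main}.

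\begin{theorem}\label{th:main}
Let $2<p<\infty$ and let $\{\psi_i\}$ be a localized basis. For every $f\in L_p$, $m\ge1$ and $0<\varepsilon\le1$, the WCGA satisfies
\[
\|f_k\|\le(1+\varepsilon)\sigma_m(f)\quad\text{whenever}\quad k\ge C\varepsilon^{-p'}m,
\]
where $C$ depends only on $p,t,d,K$.
\end{theorem}

Together with the case $p\le2$ of Theorem~\ref{th:old}, this settles Temlyakov's problem.

\begin{corollary}
For every $1<p<\infty$ and $0<t\le1$, the WCGA with the Haar basis of $L_p[0,1]$ satisfies $\|f_k\|\le C\sigma_m(f)$ for all $k\ge C(p,t)\,m$.
\end{corollary}

No assumption is made on the sizes or positions of the coefficients. In particular, every $m$-sparse function is recovered exactly in $O(m)$ iterations. The algorithm uses the ordinary $L_p$ norm. This matters because the WCGA changes under an equivalent renorming, such as the Littlewood--Paley norm studied in \cite{DGHKT}.

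\subsection{General Greedy Bases}

Without localization, the average curvature can still be controlled up to a logarithm. The proof of the next theorem is in Appendix~\ref{ap:gen}.

\begin{theorem}\label{th:gen}
Let $2<p<\infty$, and assume \eqref{eq:A} and \eqref{eq:S}. For every $f\in L_p$, $m\ge1$ and $0<\varepsilon\le1$, the WCGA satisfies $\|f_k\|\le(1+\varepsilon)\sigma_m(f)$ whenever
\[
k\ge C\varepsilon^{-p'}m\,\big(\log(em/\varepsilon)\big)^{(1+\beta/2)\gamma}.
\]
In particular, for fixed $\varepsilon$, every greedy basis of $L_p[0,1]$ needs only $O(m(\log em)^\gamma)$ iterations.
\end{theorem}

The theorem also covers the $d$-fold tensor product Haar basis, which is not greedy for $d\ge2$. That basis satisfies \eqref{eq:A}, and it satisfies \eqref{eq:S} with $\beta=d-1$ \cite{W00,Tbook}. The bound $O(m^{2-2/p})$ of \cite{T14} therefore improves to $O(m(\log em)^{(d+1)\gamma/2})$.

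\section{Tightness of the Guarantees}
\label{se:tight}

The dependence on $m$ in Theorem~\ref{th:main} is optimal, since recovering $m$ atoms takes at least $m$ iterations. The logarithm in Theorem~\ref{th:gen} is also unavoidable for greedy bases.

\begin{theorem}\label{th:low}
Let $2<p<\infty$. There is a normalized basis of $L_p[0,1]$, equivalent to the Haar basis and hence greedy, with the following property. For every $C_0\ge1$ there is $c=c(p,C_0)>0$ such that, for all sufficiently large $m$, some $f$ satisfies
\[
\|f_k\|>C_0\,\sigma_m(f)\quad\text{for all}\quad k\le c\,m(\log m)^\gamma
\]
in every realization of the WCGA with $t=1$.
\end{theorem}

These realizations are also admissible for every $t<1$. In the construction, given in Appendix~\ref{ap:low}, the selected atoms move a peak of the residual across many locations. At each location the algorithm then spends about $(\log m)^\gamma$ iterations on atoms lying under the peak, where the curvature is large.

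For example, take $p=4$. Theorem~\ref{th:old} gives $O(m^{3/2})$ iterations. The true order is $m$ for wavelets and $m(\log m)^{2/3}$ for the worst greedy basis.

\section{Conclusion}

With the Haar basis, the WCGA matches the best $m$-term error in a linear number of iterations for all $1<p<\infty$. For $p>2$ this depends on the localization of the atoms: an equivalent basis can require an additional factor $(\log m)^{(p-2)/(p-1)}$, and no greedy basis requires more. For the tensor product Haar basis we have determined the power of $m$, but not the optimal power of the logarithm.

\appendices

\section{Proofs of Lemmas~\ref{le:bases}--\ref{le:red}}
\label{ap:lem}

We repeatedly use the elementary inequalities
\begin{equation}\label{eq:tay}
c\big(|u|^{p-2}v^2+|v|^p\big)\le|u+v|^p-|u|^p-pJ(u)v\le C\big(|u|^{p-2}v^2+|v|^p\big).
\end{equation}
By homogeneity it suffices to take $u=1$. The middle expression is then positive for $v\ne0$, and has the stated order as $v\to0$ and as $|v|\to\infty$.

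\begin{IEEEproof}[Proof of Lemma~\ref{le:bases}]
For a localized basis, each point lies in boundedly many cubes $KQ_i$ of any given size. Summing a geometric series gives
\[
\Big(\sum_{i\in S}|\psi_i^*|\Big)^{p'}\le C\sum_{i\in S}|Q_i|^{-1}\mathbf 1_{KQ_i}.
\]
Integration and H\"older's inequality prove \eqref{eq:A}.

For a greedy basis, unconditionality and Khintchine's inequality show that $\|\sum x_i\psi_i\|$ is comparable to $\|(\sum x_i^2\psi_i^2)^{1/2}\|$. The latter is at least $(\sum|x_i|^p)^{1/p}$, which gives \eqref{eq:A}. Every normalized unconditional basis of $L_p[0,1]$ has a subsequence equivalent to the unit vector basis of $\ell_p$ \cite{KP}. Democracy therefore gives $\|\sum_{i\in S}\psi_i\|=O(|S|^{1/p})$, and \eqref{eq:S} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:run}]
Put $W_k=1+\kappa_k/\tau_k^{p-2}$ and $\lambda=c'\tau_k/W_k$, with $0<c'\le1$. Both $\kappa_k\lambda$ and $\lambda^{p-1}$ are at most $c'\tau_k^{p-1}$. Compare $f_{k+1}$ with $f_k\pm\lambda\psi_{i_k}$, choosing the sign of descent. For small $c'$, \eqref{eq:tay} gives
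\[
\|f_k\|^p-\|f_{k+1}\|^p\ge pt\lambda\tau_k^{p-1}-C(\kappa_k\lambda^2+\lambda^p)\ge c\,\theta^p/W_k .
\]
Thus $\sum1/W_k\le CR$. The Cauchy--Schwarz inequality now gives \eqref{eq:run}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:red}]
As in \cite{Z11,LT14,T14}, we track the unselected part of a sparse approximant. Write $a_k=\|f_k\|$, and suppose that $a_n>(1+\varepsilon)\sigma_m(f)$. Choose $s=\sum_{i\in T}x_i\psi_i$ with $|T|\le m$ and $(1+\varepsilon)\|f-s\|<a_n$. By \eqref{eq:res}, $\ip{J(f_k)}f=a_k^p$. Hence, for $k\le n$,
\begin{equation}\label{eq:corr}
\tau_k^{p-1}\sum_{i\in T\setminus\Lambda_k}|x_i|\ge\ip{J(f_k)}s\ge a_k^{p-1}(a_k-\|f-s\|)>\tfrac12\varepsilon a_k^p .
\end{equation}

Let $A_j=2^{-j}a_0$. Stage $j$ consists of the indices $k\le n$ with $A_j/2<a_k\le A_j$. Assign each $i\in T$ to the stage of the last $k\le n$ for which $i\notin\Lambda_k$, and let $T_j$ be the set assigned to stage $j$.

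If $k$ is the first index of stage $j$, then $x_i=\ip{f_k-(f-s)}{\psi_i^*}$ for all $i\in T_j$. By \eqref{eq:A}, $\sum_{i\in T_j}|x_i|\le2KA_j|T_j|^{1/p'}$. For any $k$ in stage $j$, the set $T\setminus\Lambda_k$ is contained in $\bigcup_{r\ge0}T_{j+r}$. Therefore
\[
\sum_{i\in T\setminus\Lambda_k}|x_i|\le2KA_jb_j,\qquad b_j=\sum_{r\ge0}2^{-r}|T_{j+r}|^{1/p'} .
\]
By \eqref{eq:corr}, a nonempty stage $j$ is a run at the level given by $\theta^{p-1}=\varepsilon A_j^{p-1}/(2^{p+2}Kb_j)$. Its budget is at most $C(b_j/\varepsilon)^{p'}$. Young's convolution inequality gives $\sum_jb_j^{p'}\le2^{p'}m$. Adding the lengths of the stages, we obtain $n+1\le C\varepsilon^{-p'}m\,\Gamma(C\varepsilon^{-p'}m)$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}}
\label{ap:main}

Fix a run and let $g=f_{k_0}$, so that $\|g\|>\theta$. Let $B(x,r)$ be the cube with center $x$ and side $2r$. Define
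\[
\delta(x)=\sup\{r:\|g\|_{B(x,r)}\le\theta\},\qquad B_x=B(x,\delta(x)/4).
\]
The function $\delta$ is positive, finite and $1$-Lipschitz in the maximum norm. Moreover, $\|g\|_{B(x,\delta(x))}=\theta$.

The first lemma shows that the cubes $B_x$, which are chosen from the initial residual, also control every later residual in the run. Its proof tests the gradient against a cutoff, as in the Caccioppoli inequality of elliptic regularity theory.

\begin{lemma}\label{le:local}
For every $k$ in the run, $\sup_x\|f_k\|_{B_x}\le C\tau_k$.
\end{lemma}

\begin{IEEEproof}
Write $h=f_k$ and $M=\sup_x\|h\|_{B_x}<\infty$. Fix $x$, and put $r=\delta(x)$ and $B'=B(x,3r/4)$. On $B'$ we have $\delta\ge r/4$. Thus $B'$ is covered by $12^d$ cubes $B_y$, and
\[
\|h\|_{B'}\le CM,\qquad\|g\|_{B'}\le\theta .
\]
Choose a $(4/r)$-Lipschitz function $0\le\zeta\le1$ that equals $1$ on $B_x$ and vanishes outside $B(x,r/2)$. Expanding $\zeta h$ in the basis and using \eqref{eq:res} gives
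\begin{equation}\label{eq:test}
\|h\|_{B_x}^p\le\ip{J(h)}{\zeta h}=\sum_{i\notin\Lambda_k}\ip{\zeta h}{\psi_i^*}\ip{J(h)}{\psi_i}.
\end{equation}
The series converges absolutely, by unconditionality. We retain only those $i$ for which $KQ_i$ meets $B(x,r/2)$, since the other terms vanish. Fix $0<\eta\le1/(4K)$. The constants below do not depend on $\eta$.

\emph{Coarse atoms.} Consider the terms with $\ell(Q_i)>\eta r$. By \eqref{eq:loc}, the sum of the corresponding $|\psi_i^*|$ is everywhere at most $C(\eta r)^{-d/p'}$. Every correlation is at most $\tau_k^{p-1}$, and $\|\zeta h\|_1\le Cr^{d/p'}M$. These terms therefore contribute at most $C\eta^{-d/p'}\tau_k^{p-1}M$.

\emph{Fine atoms.} Let $F$ be the set of remaining indices in \eqref{eq:test}. For $i\in F$ we have $KQ_i\subseteq B'$. Since $i$ is unselected, its coefficient in $h$ equals its coefficient in $g$. Writing $z_i$ for the center of $Q_i$, we obtain
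\begin{equation}\label{eq:split}
\ip{\zeta h}{\psi_i^*}=\zeta(z_i)\ip{g\mathbf 1_{B'}}{\psi_i^*}+\ip{(\zeta-\zeta(z_i))h}{\psi_i^*}.
\end{equation}
The function $\sum_{i\in F}\zeta(z_i)\ip{g\mathbf 1_{B'}}{\psi_i^*}\psi_i$ is supported in $B'$ and has norm at most $K\theta$. Hence the first terms of \eqref{eq:split} contribute at most $C\theta M^{p-1}$ to \eqref{eq:test}.

For the second terms, H\"older's inequality gives
\[
|\ip{(\zeta-\zeta(z_i))h}{\psi_i^*}\ip{J(h)}{\psi_i}|\le C\,\frac{\ell(Q_i)}r\,\|h\|_{KQ_i}^p .
\]
The cubes $KQ_i$ of one size have bounded overlap. Summing over each size, and then over the dyadic sizes $\ell(Q_i)\le\eta r$, gives at most $C\eta M^p$.

We now take the supremum over $x$ in \eqref{eq:test}:
\[
M^p\le C\eta^{-d/p'}\tau_k^{p-1}M+C\theta M^{p-1}+C\eta M^p .
\]
Choose $\eta$ so that the last term is at most $M^p/2$. Since $\theta<\tau_k$, the lemma follows.
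\end{IEEEproof}

The next lemma turns this local control into a curvature bound that is fixed for the whole run.

\begin{lemma}\label{le:weights}
There are weights $w_i\ge1$, determined by $g$ and $\theta$, such that for every $h\in L_p$ and every finite $S$,
\[
\int|h|^{p-2}\psi_i^2\le Cw_i\sup_x\|h\|_{B_x}^{p-2},\qquad
\sum_{i\in S}w_i\le C(|S|+R).
\]
\end{lemma}

\begin{IEEEproof}
Let $\cT$ be the family of dyadic cubes with $\|g\|_Q^p\ge3^{-d}\theta^p$. Define
\[
w_i=1+\sum\big\{(|Q|/|Q_i|)^{2/p}:\ Q\in\cT,\ \ell(Q)\le\ell(Q_i),\ 3Q\cap KQ_i\ne\emptyset\big\}.
\]

Put $M=\sup_x\|h\|_{B_x}$. Suppose that a set $E$ lies in a cube of side $\max(K,3)\ell$ and that $\delta>\ell/2$ on $E$. Cutting this cube into subcubes of side at most $\ell/8$ shows that $E$ is covered by boundedly many cubes $B_y$. By H\"older's inequality,
\begin{equation}\label{eq:E}
\int_E|h|^{p-2}\le CM^{p-2}\ell^{2d/p}.
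\end{equation}
This applies, with $\ell=\ell(Q_i)$, to the part of $KQ_i$ where $\delta>\ell(Q_i)$.

Any other $x\in KQ_i$ satisfies $\ell/2<\delta(x)\le\ell$ for some dyadic $\ell\le\ell(Q_i)$. Since $\|g\|_{B(x,\delta(x))}=\theta$, there is a cube $Q\in\cT$ of side $\ell$ with $x\in3Q$. The rest of $KQ_i$ is therefore covered by the sets $3Q\cap\{\delta>\ell(Q)/2\}$, with $Q$ as in the definition of $w_i$. Applying \eqref{eq:E} to each of these sets and using \eqref{eq:loc} proves the first claim.

For the second claim, note that $\cT$ contains the parent of each of its cubes. Let $e(Q)$ be the number of children of $Q$ in $\cT$ minus one, with $e(Q)=0$ if there are none. A finite range of generations of $\cT$ forms a finite forest. Its leaves are disjoint, so there are at most $3^dR$ of them. The sum of $e$ over its other vertices is the number of leaves minus the number of roots. Letting the range grow gives
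\[
\sum_Qe(Q)\le3^dR .
\]
For a dyadic cube $D$, the number of cubes of $\cT$ lying $j$ generations below $D$ is at most $1$ plus the sum of $e(Q)$ over the cubes $Q\subseteq D$ lying fewer than $j$ generations below it. Consequently,
\begin{equation}\label{eq:tree}
\sum_{Q\in\cT,\ Q\subseteq D}\Big(\frac{|Q|}{|D|}\Big)^{2/p}\le C+C\sum_{Q\subseteq D}e(Q)\Big(\frac{|Q|}{|D|}\Big)^{2/p}.
\end{equation}
Each cube in the definition of $w_i$ lies in a dyadic cube $D$ with $\ell(D)=\ell(Q_i)$ and $3D\cap KQ_i\ne\emptyset$. There are boundedly many such $D$ for each $i$, and boundedly many $i$ for each $D$. Sum \eqref{eq:tree} over these pairs with $i\in S$. For fixed $Q$, the sum over its ancestors $D$ is geometric. The total is thus at most $C|S|+C\sum_Qe(Q)$.
\end{IEEEproof}

The two lemmas give $\kappa_k\le Cw_{i_k}\tau_k^{p-2}$ throughout the run. Since the indices $i_k$ are distinct, \eqref{eq:run} yields $L^2\le CR(L+R)$, and hence $L\le CR$. Theorem~\ref{th:main} follows from Lemmas~\ref{le:bases} and~\ref{le:red}, with $\Gamma$ constant.

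\section{Proof of Theorem~\ref{th:gen}}
\label{ap:gen}

We use the Rademacher--Menshov chaining argument \cite{KS}. Fix a run, and put $V_k=|f_k|^{p/2}$ and $f^*=\max_k|f_k|$, where $k$ ranges over the run. For $k<l$, \eqref{eq:res} gives $\ip{J(f_l)}{f_k-f_l}=0$. By the mean value theorem and \eqref{eq:tay},
\begin{equation}\label{eq:V}
\|V_k-V_l\|_2^2\le C\int\big(|f_l|^{p-2}(f_k-f_l)^2+|f_k-f_l|^p\big)\le C\big(\|f_k\|^p-\|f_l\|^p\big).
\end{equation}
The binary expansion of $k-k_0$ writes $V_k-V_{k_0}$ as a sum of increments over dyadic blocks of indices, with at most one block of each length. For a fixed length, the square of the largest increment is at most the sum of the squares of all increments. By \eqref{eq:V}, this sum has integral at most $C\|f_{k_0}\|^p$. There are at most $\log_2(2L)$ lengths, so
\[
\|f^*\|^p\le C(\log eL)^2R\,\theta^p .
\]
H\"older's inequality and \eqref{eq:S} now give
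\[
\sum_k\kappa_k\le\|f^*\|^{p-2}\Big\|\sum_k\psi_{i_k}^2\Big\|_{p/2}
\le C\theta^{p-2}R^\alpha L^{1-\alpha}(\log eL)^{(2+\beta)\alpha}.
\]
By \eqref{eq:run}, either $L\le CR$ or $(L/R)^{1+\alpha}\le C(\log eL)^{(2+\beta)\alpha}$. In both cases,
\[
L\le CR(\log eL)^{(1+\beta/2)\gamma}.
\]
This implies $L\le CR^2$, so $\log eL$ may be replaced by $\log eR$. Lemma~\ref{le:red} proves the general bound, and Lemma~\ref{le:bases} gives the statement for greedy bases.

\section{Proof of Theorem~\ref{th:low}}
\label{ap:low}

In this appendix the constants depend only on $p$. Let $N$ be a large power of two and put $\rho=1-1/N$, so that $\rho^N\ge1/4$. The moving peak is an $L_p$ version of the logarithmic profile in Menshov's example of a divergent orthogonal series \cite{KS}.

\subsection{The Profile}

For $1\le j\le N$, put $y_j=\log(eN/j)$ and $q_j=y_j^{-\alpha}/j$. Put $q_j=0$ for $j>N$. The sequence $q_j$ is nonincreasing. Define $P(j)=\sum_{i>|j|}q_i$ for $j\in\mathbb Z$. Comparison with integrals gives
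\begin{equation}\label{eq:P}
P(j-1)\le Cy_j^{2/p}\ \ (1\le j\le N),\qquad P(0)\ge c(\log N)^{2/p},\qquad\sum_j\big(P(j)+P(j)^p\big)\le CN .
\end{equation}

\begin{lemma}\label{le:prof}
For a sufficiently large constant $C_1$, the even sequence
\[
r(s)=C_1N\rho^{|s|}-\sum_jP(j)^{p-1}P(j+s)
\]
satisfies $N\le r(0)\le C_1N$ and $0\le\hat r(\omega)\le C|1-\rho e^{i\omega}|^{-2}$. Moreover, convolution with $\rho^{-1}P(\cdot+1)-P$ has norm at most $C$ on $\ell_p(\mathbb Z)$.
\end{lemma}

\begin{IEEEproof}
For $0<|\omega|\le\pi$, let $\nu=\min(N,\lceil1/|\omega|\rceil)$. We have
\[
\hat P(\omega)=\sum_{j\ge1}q_j\frac{\sin((j-1/2)\omega)}{\sin(\omega/2)} .
\]
Bounding the first $\nu$ terms directly and summing the others by parts gives
\[
|\hat P(\omega)|\le C\sum_{j\le\nu}jq_j\le C\nu y_\nu^{-\alpha}.
\]
Since $P$ is convex and nonincreasing on $j\ge0$, so is $P^{p-1}$. The differences $P(j-1)^{p-1}-P(j)^{p-1}$ are therefore nonincreasing, and by \eqref{eq:P} they are at most $Cy_j^\alpha/j$ for $j\le N$. The same argument gives
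\[
|\widehat{P^{p-1}}(\omega)|\le C\sum_{j\le\nu}y_j^\alpha\le C\nu y_\nu^\alpha .
\]
The product of the two transforms is thus at most $C\nu^2\le C|1-\rho e^{i\omega}|^{-2}$ in absolute value. The transform of $N\rho^{|s|}$ is $(1+\rho)|1-\rho e^{i\omega}|^{-2}$. Together with \eqref{eq:P}, this proves the claims about $r$.

The kernel $P(j+1)-P(j)$ equals $-q_{j+1}$ for $j\ge0$ and $q_{-j}$ for $j<0$. The sequence $jq_j$ increases to $1$ and then drops to $0$. Up to a sequence of bounded $\ell_1$ norm, this kernel is therefore a linear combination, with total weight at most $2$, of the truncated Hilbert kernels $j^{-1}\mathbf 1_{0<|j|\le\nu}$. These are bounded on $\ell_p$ uniformly in $\nu$ \cite{HMW}. The remaining term $(\rho^{-1}-1)P(\cdot+1)$ has bounded $\ell_1$ norm.
\end{IEEEproof}

\subsection{The Basis}

A small constant $\varepsilon_0\le1$ and a large constant $A\ge1$ will be chosen later. Until then, $c$ and $C$ are independent of both. Let $n$ be the largest integer with $A^2n^{1+\alpha}\le\varepsilon_0P(0)^{p-2}$. We take $N$ large enough that $n\ge1$. Set $\lambda=P(0)n^{-1/p}$ and $b=A\lambda^{2-p}$. Then
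\begin{equation}\label{eq:par}
b\lambda^{p-2}=A,\qquad nb^2\lambda^{p-2}\le\varepsilon_0,\qquad b\le1\le\lambda .
\end{equation}

Inside $(1/N,2/N)$, choose disjoint dyadic intervals carrying the following functions. The integer $Z\ge1$ will be taken large depending on $N$.
\begin{itemize}
\item There are $N$ intervals carrying normalized Haar functions $e_1,\dots,e_N$.
\item For $-N\le j\le2N$ and $1\le\mu\le n$, an interval $I$ carries its normalized Haar function $\chi_{j\mu}$, which we call a \emph{decoy}. Divide $I$ into $2^Z$ equal pieces, and let $u_{j\mu}$ equal $|I|^{-1/p}$ on the left half of each piece and $-|I|^{-1/p}$ on the right half. Put $u_j=n^{-1/p}\sum_\mu u_{j\mu}$ and $\chi_j=\sum_\mu\chi_{j\mu}$.
\item One interval carries centered, jointly Gaussian functions $G_0,\dots,G_N$, repeated identically on $2^Z$ equal pieces. On their span, the $L_p$ norm comes from an inner product. By Lemma~\ref{le:prof}, we may prescribe it to be $(G_k,G_l)=r(0)^{-\alpha}r(k-l)$.
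\end{itemize}
Differentiating the norm on the Gaussian span gives $\ip{J(G_l)}{G_k}=\|G_l\|^{p-2}(G_l,G_k)=r(l-k)$. Hence the functions $X_l=\sum_jP(j-l)u_j+G_l$ satisfy
\begin{equation}\label{eq:X}
\ip{J(X_l)}{X_k}=C_1N\rho^{|l-k|}.
\end{equation}
For $1\le k\le N$, define
\[
v_k=\rho^{-1}X_{k-1}-X_k,\qquad g_k=e_k+v_k+b\chi_k .
\]
The bound on $\hat r$ gives
\begin{equation}\label{eq:G}
\Big\|\sum_kx_k(\rho^{-1}G_{k-1}-G_k)\Big\|^2\le CN^{-\alpha}\|x\|_2^2\le C\|x\|_p^2 .
\end{equation}
Combining this with the convolution bound of Lemma~\ref{le:prof} and with $nb^p\le1$, we obtain $\|\sum_kx_k(g_k-e_k)\|\le C\|x\|_p$. All the $g_k$ have the same norm, which lies in $[1,C]$.

Carry out this construction for every large power of two $N$. Let $U$ map each $e_k$ to $g_k-e_k$ and every other Haar function to zero. The constructions have disjoint supports, so $U$ is bounded. Also $U^2=0$, so $\mathrm{Id}+U$ is an isomorphism. Replacing each $e_k$ by $g_k/\|g_k\|$ therefore gives a normalized basis equivalent to the Haar basis.

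\subsection{The Iterations}

Fix $N$, and for $0\le l\le N$ put
\[
F_l=\rho^lX_l+\sum_{l<k\le N}\rho^ke_k .
\]
Then $F_{l-1}-F_l=\rho^l(e_l+v_l)$ and $\|F_0\|^p\le(C_1+1)N$. The function $J(F_l)$ annihilates every decoy. By \eqref{eq:X},
\begin{equation}\label{eq:order}
\ip{J(F_l)}{g_k}=
\begin{cases}
0,&k\le l,\\
\rho^{k(p-1)}+C_1N(\rho^{-2}-1)\rho^{l(p-1)+k-l},&k>l.
\end{cases}
\end{equation}
For $k>l$ these values decrease strictly with $k$. After division by $\|g_k\|$, they lie in an interval $[c_1,C]$ with $c_1>0$.

We also need the bound
\begin{equation}\label{eq:curv}
\int|F_l|^{p-2}g_k^2\le C .
\end{equation}
The contribution of $e_k$ is at most $1$. Those of $b\chi_k$ and of the Gaussian part are bounded by \eqref{eq:par} and by \eqref{eq:G} with H\"older's inequality. The kernel $(\rho^{-1}-1)P(\cdot+1)$ contributes at most $CN^{-2}\sum_jP(j)^p$. Finally, by the rearrangement inequality and \eqref{eq:P}, the difference kernel contributes at most
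\[
C\sum_{j=1}^NP(j-1)^{p-2}q_j^2\le C\sum_{j\ge1}j^{-2}.
\]

Let $z$ be $c_0$ times the sum of $m$ disjointly supported normalized Haar functions in $(1/2,1)$, where $c_0^{p-1}=c_1/2$. We apply the WCGA with $t=1$ to $f=F_0+z$.

Suppose that only decoys and atoms $g_k$ have been selected so far. The residual is then $h+z$, where $\|h\|\le\|F_0\|$ and $h$ lies in the span of the functions listed above. The atoms of $z$ have correlation $c_1/2$. On the interval of $e_k$, the function $J(h)$ is a multiple of $e_k$. On a decoy interval, its averages over the $2^Z$ pieces form a multiple of the decoy. On the Gaussian interval these averages vanish. Thus any further basis element with nonzero correlation is supported in a single piece, and its correlation is at most $(2^{-Z}\|F_0\|^p)^{1/p'}$. We choose $Z$ to make this at most $c_1/2$. Only the decoys and the atoms $g_k$ can then have correlation above $c_1/2$.

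We claim that the algorithm selects $g_1$, then the $n$ decoys $\chi_{1\mu}$, then $g_2$, then the decoys $\chi_{2\mu}$, and so on. Let $Y_l$ be the span of the atoms in the first $l$ of these rounds. It contains $F_0-F_l$ and is annihilated by $J(F_l)$. Hence the residual after $l$ complete rounds is $F_l+z$.

Suppose that $l-1$ rounds are complete, with $l\le N$. By \eqref{eq:order}, the next selection is $g_l$. Consider a subsequent residual $h+z$ at which a proper subset of the decoys $\chi_{l\mu}$, and nothing else, has also been selected. The function $F_{l-1}-\rho^lg_l=F_l-\rho^lb\chi_l$ is a competitor for $h$. By \eqref{eq:tay} and \eqref{eq:par}, we get $\|h\|^p-\|F_l\|^p\le C\varepsilon_0$. Since $\Delta=h-F_l$ belongs to $Y_l$, the lower bound in \eqref{eq:tay} gives
\begin{equation}\label{eq:close}
\int\big(|F_l|^{p-2}\Delta^2+|\Delta|^p\big)\le C\varepsilon_0 .
\end{equation}
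Fix $\varepsilon_0$ so that this implies $\|\Delta\|\le1/8$.

Let $x$ be the coefficient of $g_l$ in the approximant $F_0-h$. On the interval of $e_l$ we have $\Delta=(\rho^l-x)e_l$, so $x\ge1/8$. On the interval of an unselected decoy $\chi_{l\mu}$ we have $h=au_{l\mu}-xb\chi_{l\mu}$, with $a\ge\rho^l\lambda-1/8\ge\lambda/8$. The correlation of this decoy is therefore
\[
\tfrac12\big|J(a+xb)-J(a-xb)\big|\ge c\,b\lambda^{p-2}=cA .
\]
On the other hand, $|J(h)-J(F_l)|\le C(|F_l|^{p-2}|\Delta|+|\Delta|^{p-1})$. By \eqref{eq:order}--\eqref{eq:close} and H\"older's inequality, every $g_k$ has correlation at most $C$. A decoy $\chi_{j\mu}$ with $j\ne l$ has correlation zero, because either it has been selected or $h$ is a multiple of $u_{j\mu}$ on its interval. Fix $A$ so that $cA>\max(C,c_1)$. The next selection is then another decoy $\chi_{l\mu}$, which proves the claim.

No atom of $z$ is selected during the first $N(n+1)$ iterations. Throughout them,
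\[
\|f_k\|^p\ge c_0^pm,\qquad\text{whereas}\qquad\sigma_m(f)^p\le\|F_0\|^p\le(C_1+1)N .
\]
Take $N$ to be the largest power of two with $C_0^p(C_1+1)N<c_0^pm$. For large $m$, this $N$ is proportional to $m$. By \eqref{eq:P} and the definition of $n$, we have $n\ge c(\log N)^{2\alpha/(1+\alpha)}=c(\log N)^\gamma$. This proves Theorem~\ref{th:low}.

\end{document}
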